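\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title{Couplings and noncommutative rigidity of mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
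Guo, Proietti and Wang showed that a basic leafwise homotopy equivalence between the mapping tori of two free minimal $\Z^d$-actions on a finite-dimensional space lifts to an isomorphism of the crossed products. We give a short proof that uses no index theory. The homotopy equivalence places both crossed products as full corners in a single $C^*$-algebra, and one square of Bott maps shows that this Morita equivalence induces the required map of Elliott invariants up to torsion. The classification theorem is used only to correct the torsion. In many cases it can be omitted, together with the hypothesis on the dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A rigidity theorem promotes a homotopy equivalence to an isomorphism. For a foliated space with dense leaves, the object one hopes to recover in this way is the $C^*$-algebra of the foliation, which stands in for the space of leaves. This paper is about a theorem of this kind due to Guo, Proietti and Wang \cite{GPW}.

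Let $\alpha$ be a free minimal action of $\Z^d$ on a compact metrizable space $X$. Its mapping torus $Y_\alpha=X\times_{\Z^d}\R^d$ is foliated by the orbits of $\R^d$, and the foliation algebra is Morita equivalent to
\[
A_\alpha=C(X)\rtimes_\alpha\Z^d .
\]
A map of mapping tori is called \emph{basic} if it preserves the Bott class of the fundamental domain. The main result of \cite{GPW} is the following (Theorem \ref{thm:lift} below).

\begin{theoremA}\label{A}
Let $\alpha,\beta$ be free minimal $\Z^d$-actions on a compact metrizable space of finite covering dimension. Every basic leafwise homotopy equivalence $F\colon Y_\alpha\to Y_\beta$ lifts to an isomorphism $A_\beta\cong A_\alpha$, and to a stable isomorphism of the foliation algebras.
\end{theoremA}

As in \cite{GPW}, a lift must induce the same maps as $F$ on $K$-theory and on invariant transverse measures. The proof given there expresses the pairing of traces with $K_0$ in tangential cohomology by means of the index theorem for measured foliated spaces. It then applies the homotopy invariance of that cohomology, and finally the classification of simple nuclear $C^*$-algebras.

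We do not compute the trace pairing at all. The pairs $(y,z)$ such that $z$ lies on the leaf of $F(y)$ form a space $W$, which is a trivial $\R^d$-bundle over each of the two mapping tori. A transversal in $W$ gives a Morita equivalence between $A_\alpha$ and $A_\beta$, and a Morita equivalence respects trace pairings automatically. It remains to compare the two Thom classes of $W$. The outcome is as follows (Propositions \ref{prop:K} and \ref{prop:T}).

\begin{theoremA}\label{B}
Any leafwise homotopy equivalence $F\colon Y_\alpha\to Y_\beta$ realises $A_\alpha$ and $A_\beta$ as full corners of one $C^*$-algebra. There is a sign $k=\pm1$ such that this Morita equivalence induces $kF_*$ on traces, and $kF^*$ on $K$-theory modulo torsion.
\end{theoremA}

Theorem \ref{A} follows in a few lines. Its proof shares one deep input with \cite{GPW}, the classification theorem, which we need because of the torsion in Theorem \ref{B} (see Remark \ref{rem:twist}). When the torsion does no harm, cancellation of projections is enough, and we obtain a statement with no restriction on dimension.

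\begin{corollaryA}\label{C}
Let $\alpha,\beta$ be free minimal $\Z^d$-actions on any compact metrizable space $X$, and let $F\colon Y_\alpha\to Y_\beta$ be a basic leafwise homotopy equivalence.
\begin{enumerate}
\item If $K^0(Y_\alpha)$ is torsion-free, or if $\alpha$ is uniquely ergodic, then $F$ lifts to an isomorphism $A_\beta\cong A_\alpha$.
\item If $K^0(X)$ is torsion-free, for instance if $X$ is a Cantor set, then there is an isomorphism $A_\beta\cong A_\alpha$ that induces $F_*$ on traces and $F^*$ on $K$-theory modulo torsion.
\end{enumerate}
\end{corollaryA}

Several of the ingredients are known. That leafwise homotopy equivalences give Morita equivalences is proved for general foliations by Benameur and Roy \cite{BR}, whose bimodule is built on what is essentially our space $W$. The transversal is a topological coupling in the sense of Gromov \cite{Gromov}; see \cite{Li} for the relation with orbit equivalence. The description of the order unit in Section \ref{sec:unit} is found in \cite{KP} and \cite{GPW}, and is reproved here. What we add is the comparison with $F$ in Theorem \ref{B}, and its use in place of the index theorem.

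Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:unit} deals with the order unit. Section \ref{sec:coupling} contains the proof of Theorem \ref{B}, and Section \ref{sec:main} those of Theorem \ref{A} and Corollary \ref{C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic setup}
Throughout, $\alpha$ and $\beta$ are free minimal actions of $\Z^d$ on a compact metrizable space $X$. Notation introduced for $\alpha$ also applies to $\beta$. The space $Y_\alpha$ is the quotient of $X\times\R^d$ by the action $n\cdot(x,t)=(\alpha(n)x,t-n)$. It carries the free $\R^d$-action $[x,t]+s=[x,t+s]$, whose orbits are the leaves. They are dense, so $Y_\alpha$ is connected. We identify $X$ with the fibre over $0$ of the projection $\pi\colon Y_\alpha\to\T^d$. Then $x+n=\alpha(n)x$.

A finite invariant measure $\mu$ on $X$ defines a trace on $A_\alpha$ by $\tau_\mu(fU_n)=\delta_{n,0}\int f\,d\mu$. By freeness, this identifies the simplex of invariant probability measures with the simplex $T(A_\alpha)$ of tracial states. We write $\tilde\mu$ for the measure on $Y_\alpha$ given locally by $\mu\times dt$. Integration of leafwise $d$-forms against $\tilde\mu$ is the Ruelle--Sullivan current of $\mu$.

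A \emph{leafwise homotopy} is a homotopy of continuous leaf-preserving maps during which each point stays in one leaf. Leafwise homotopy equivalences are defined accordingly.

\begin{lemm}\label{lem:lift}
Let $Y$ be $Y_\alpha$ or $Y_\beta$. Let $H\colon P\times[0,1]\to Y$ be continuous, and suppose that each path $H(a,\cdot)$ lies in a leaf. Then $H(a,1)=H(a,0)+h(a)$ for a continuous map $h\colon P\to\R^d$.
\end{lemm}

\begin{proof}
Lift the homotopy $\pi H(a,r)-\pi H(a,0)$ from $\T^d$ to a homotopy $h(a,r)$ in $\R^d$ that starts at $0$. The path $r\mapsto H(a,r)-h(a,r)$ lies in the intersection of a leaf with a fibre of $\pi$. This set is countable, so the path is constant.
\end{proof}

Let $F\colon Y_\alpha\to Y_\beta$ be continuous and leaf-preserving. The lemma, applied to $F(y+rs)$, gives a continuous map $c\colon Y_\alpha\times\R^d\to\R^d$ with
\[
F(y+s)=F(y)+c(y,s).
\]
By freeness, $c(y,s+t)=c(y,s)+c(y+s,t)$. If $\phi\in C_c^\infty(\R^d)$ has integral $1$, the map $y\mapsto F(y)+\int c(y,s)\phi(s)\,ds$ is leafwise homotopic to $F$ and is smooth along the leaves, with continuous derivatives. We may therefore assume that $F$ has this regularity. Put $dF(y)=\partial_sc(y,0)$. The push-forward $F_*$ of currents is dual to the pull-back of forms, so $F_*\mu=\nu$ means that
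\begin{equation}\label{eq:push}
\int_{Y_\alpha}g(F(y))\det dF(y)\,d\tilde\mu(y)=\int_{Y_\beta}g\,d\tilde\nu
\qquad\text{for all }g\in C(Y_\beta).
\end{equation}

\subsection{Morita equivalence and Bott maps}
In this subsection groups are finitely generated and free abelian, and spaces are locally compact, Hausdorff and second countable. For a $G$-space $Z$ we put $K(Z;G)=K_*(C_0(Z)\rtimes G)$.

Suppose that $G=\Gamma\times\Lambda$ and that $\Lambda$ acts freely and properly. By Green's theorem \cite{Green,Rie82}, $C_c(Z)$ completes to a $\Gamma$-equivariant imprimitivity bimodule between $C_0(Z)\rtimes\Lambda$ and $C_0(Z/\Lambda)$. The right inner product sums $\bar\xi\eta$ over $\Lambda$-orbits. Taking crossed products by $\Gamma$ \cite{Combes}, we identify
\begin{equation}\label{eq:green}
K(Z;\Gamma\times\Lambda)=K(Z/\Lambda;\Gamma).
\end{equation}
These identifications are compatible with forming a quotient in stages.

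Given a homomorphism $\rho\colon G\to\Z^d$, let $G$ act on $\R^d$ by $t\mapsto t-\rho(g)$. Clifford multiplication by $\psi(t)=t(1+|t|^2)^{-1/2}$ defines the Bott element $\bb\in KK_d^G(\C,C_0(\R^d))$, which is invertible \cite{Kas}. The descent of $1_{C_0(Z)}\otimes\bb$ is therefore an isomorphism of degree $d$,
\[
B_\rho\colon K(Z;G)\to K(Z\times\R^d;G).
\]
For $Z=X$ and $\rho=\mathrm{id}$, this and \eqref{eq:green} give Connes' Thom isomorphism \cite{Connes} in the form used in \cite{GPW}:
\[
\Phi_\alpha\colon K_*(A_\alpha)\to K^{*+d}(Y_\alpha).
\]
We write $b\in K^d(\R^d)$ for the ordinary Bott class.

\begin{lemm}\label{lem:bott}
The Bott maps have the following properties.
\begin{enumerate}
\item $B_{\rho_2}B_{\rho_1}=(-1)^dB_{\rho_1}B_{\rho_2}$, once the two copies of $\R^d$ are interchanged on the right.
\item If $\rho$ vanishes on $\Lambda$, then $B_\rho$ commutes with the identifications \eqref{eq:green}.
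\item Suppose that $G$ acts freely and properly on $Z$, and that $u(z,t)=t+u_0(z)$ is continuous and $G$-invariant on $Z\times\R^d$. Identify $(Z\times\R^d)/G$ with $Z/G\times\R^d$ by $[z,t]\mapsto([z],u(z,t))$. Then $B_\rho$ is the ordinary Bott map $a\mapsto a\times b$ on $K^*(Z/G)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The exterior Kasparov product is graded commutative. Applied to two Bott elements this gives (1). Applied to $\bb$ and the class of Green's bimodule in $KK^\Gamma$, it gives (2) after descent by $\Gamma$.

For (3), note that $f(z)\bigl(\psi(u(z,t))-\psi(t)\bigr)$ vanishes at infinity for each $f\in C_0(Z)$. Replacing $\psi(t)$ by $\psi(u)$ is thus a compact perturbation of the cycle $1_{C_0(Z)}\otimes\bb$. In the coordinates $(z,u)$ the group acts on $z$ alone, so $B_\rho$ becomes the Bott map of the zero homomorphism. Now apply (2) with $\Lambda=G$.
\end{proof}

\subsection{Classifiability and the Elliott invariant}
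We use the classification theorem in the following form. Its hypotheses imply that the order on $K_0$ is determined by the traces \cite{Win,Ror}, so the order does not appear.

\begin{theo}[\cite{GLN,EGLN,TWW}; see also \cite{CGSTW}]\label{thm:class}
Let $A$ and $A'$ be unital, simple, separable, infinite-dimensional $C^*$-algebras that have finite nuclear dimension, satisfy the UCT and admit a tracial state. Let $\Theta\colon K_*(A')\to K_*(A)$ be a graded isomorphism with $\Theta[1]=[1]$. Let $\gamma\colon T(A)\to T(A')$ be an affine homeomorphism such that $\tau\circ\Theta=\gamma(\tau)$ on $K_0(A')$ for every $\tau$. Then some isomorphism $A'\to A$ induces both $\Theta$ and $\gamma$.
\end{theo}

The algebra $A_\alpha$ is simple by freeness and minimality. It satisfies the UCT, being obtained from $C(X)$ by $d$ crossed products by $\Z$. If $\dim X<\infty$, it has finite nuclear dimension by Szab\'o's theorem \cite{Sza}, and Theorem \ref{thm:class} applies.

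\section{The order unit}\label{sec:unit}

Let $\iota_\alpha$ be the open inclusion of $Y^0=X\times(0,1)^d$ in $Y_\alpha$. Let $b_0\in K^d(Y^0)$ be the class whose extension by zero to $X\times\R^d$ is $1\times b$, and put $b_\alpha=\iota_{\alpha*}b_0$.

\begin{defi}[\cite{GPW}]
A map $F\colon Y_\alpha\to Y_\beta$ is \emph{basic} if $F^*b_\beta=b_\alpha$.
\end{defi}

\begin{lemm}\label{lem:unit}
We have $\Phi_\alpha[1]=b_\alpha$.
\end{lemm}

\begin{proof}
The class $[1]$ comes from $C(X)$, and descent commutes with the inclusion of the coefficient algebra in the crossed product. Hence $B_{\mathrm{id}}[1]$ is the image of $b_0$ under
\[
C_0(Y^0)\subset C_0(X\times\R^d)\subset C_0(X\times\R^d)\rtimes\Z^d .
\]
So $\Phi_\alpha[1]$ is the image of $b_0$ under Green's $C(Y_\alpha)$-module, with $C_0(Y^0)$ acting by multiplication. The essential submodule for this action is the closure of $C_c(Y^0)$. Each $\Z^d$-orbit meets $Y^0$ at most once, so this submodule is the ideal $C_0(Y^0)$ of $C(Y_\alpha)$. The map it induces is $\iota_{\alpha*}$.
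\end{proof}

\section{Couplings and trace pairings}\label{sec:coupling}

In this section $F\colon Y_\alpha\to Y_\beta$ is any leafwise homotopy equivalence, and $\bar F$ is a leafwise homotopy inverse. Their cocycles are $c$ and $\bar c$. By Lemma \ref{lem:lift} there are continuous maps $h,\bar h$ with
\[
\bar FF(y)=y+h(y),\qquad F\bar F(z)=z+\bar h(z).
\]

\subsection{The coupling}
Let $W$ be the set of pairs $(y,z)\in Y_\alpha\times Y_\beta$ such that $z$ lies on the leaf of $F(y)$, or equivalently $y$ lies on the leaf of $\bar F(z)$. Write $p(y,z)=y$ and $q(y,z)=z$, and define $u,v\colon W\to\R^d$ by
\[
z=F(y)+u,\qquad y=\bar F(z)+v .
\]
Applying $\bar F$ to the first equation and $F$ to the second gives
\begin{equation}\label{eq:uv}
-v=h(y)+\bar c(F(y),u),\qquad -u=\bar h(z)+c(\bar F(z),v).
\end{equation}
The two bijections
\[
(p,u)\colon W\to Y_\alpha\times\R^d,\qquad (q,v)\colon W\to Y_\beta\times\R^d
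\]
therefore induce the same topology on $W$, and this is the topology we use. In particular, $u$ and $v$ are proper maps. The group $\R^{2d}$ acts on $W$ by $(y,z)+(s,t)=(y+s,z+t)$. The action is continuous, since it changes $u$ to $u+t-c(y,s)$.

Put $G=\Z^d\times\Z^d$, and let $\Omega=p^{-1}(X)\cap q^{-1}(X)$. This is the fibre over $0$ of the equivariant map $(\pi p,\pi q)\colon W\to\T^{2d}$. Thus $G$ acts on $\Omega$, and $(\omega,s,t)\mapsto\omega+(s,t)$ identifies
\begin{equation}\label{eq:susp}
(\Omega\times\R^d\times\R^d)/G=W .
\end{equation}
In the coordinates $(p,u)$ we have
\[
\Omega=\{(x,u)\in X\times\R^d:\pi F(x)+u=0\text{ in }\T^d\}.
\]
So $p\colon\Omega\to X$ is a pull-back of the covering $\R^d\to\T^d$. Its deck group is $0\times\Z^d$, and it carries the action of $\Z^d\times0$ to $\alpha$. Symmetrically, $q\colon\Omega\to X$ is a covering with deck group $\Z^d\times0$, and it carries the action of $0\times\Z^d$ to $\beta$.

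By Green's theorem, both $A_\alpha$ and $A_\beta$ are Morita equivalent to
\[
D=C_0(\Omega)\rtimes G .
\]
To make this explicit, choose a real function $\chi\in C_c(\Omega)$ whose square sums to $1$ over each fibre of $p$. It is a vector in the $D$-$A_\alpha$ imprimitivity bimodule with $\langle\chi,\chi\rangle=1$. Sending $a\in A_\alpha$ to the rank-one operator $\eta\mapsto\chi a\langle\chi,\eta\rangle$ gives an isomorphism $j_\alpha$ of $A_\alpha$ onto a full corner of $D$, namely
\begin{equation}\label{eq:j}
j_\alpha(fU_n)=\sum_{l\in\Z^d}\chi\,(f\circ p)\,U_{(n,l)}\,\chi .
\end{equation}
The sum is finite, and $j_{\alpha*}$ is the identification \eqref{eq:green}. Define $j_\beta$ in the same way, and put
\[
S=j_{\alpha*}^{-1}\,j_{\beta*}\colon K_*(A_\beta)\to K_*(A_\alpha).
\]

\subsection{Step 1: Comparison in $K$-theory}

\begin{prop}\label{prop:K}
There is an invertible element $\eps\in K^0(Y_\alpha)$ such that
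\begin{equation}\label{eq:K}
F^*\Phi_\beta(\xi)=\eps\cdot\Phi_\alpha(S\xi)\qquad\text{for all }\xi\in K_*(A_\beta).
\end{equation}
The proper map $v\mapsto-u$ has the same degree $k=\pm1$ on every fibre of $q$, and $\eps-k$ is a torsion element.
\end{prop}

\begin{proof}
Let $\rho_1,\rho_2\colon G\to\Z^d$ be the two projections. By Lemma \ref{lem:bott}(2), the Bott maps $B_{\rho_1}$ and $B_{\rho_2}$ on $K(\Omega;G)=K_*(D)$ are $\Phi_\alpha j_{\alpha*}^{-1}$ and $\Phi_\beta j_{\beta*}^{-1}$. Together with \eqref{eq:susp}, this gives a square
\[
\begin{array}{ccc}
K_*(D)&\xrightarrow{\ \Phi_\alpha j_{\alpha*}^{-1}\ }&K^{*+d}(Y_\alpha)\\[4pt]
{\scriptstyle\Phi_\beta j_{\beta*}^{-1}}\big\downarrow&&\big\downarrow{\scriptstyle B_{\rho_2}}\\[4pt]
K^{*+d}(Y_\beta)&\xrightarrow{\ \ B_{\rho_1}\ \ }&K^{*}(W),
\end{array}
\]
which commutes up to the sign $(-1)^d$ by Lemma \ref{lem:bott}(1). In the coordinates \eqref{eq:susp} we have $u(\omega,s,t)=t+u(\omega,s,0)$ and $v(\omega,s,t)=s+v(\omega,0,t)$. By Lemma \ref{lem:bott}(3), the right arrow is $a\mapsto p^*a\cdot u^*b$ and the bottom arrow is $a\mapsto q^*a\cdot v^*b$. As $(-u)^*b=(-1)^du^*b$, we obtain
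\begin{equation}\label{eq:square}
p^*\Phi_\alpha(S\xi)\cdot(-u)^*b=q^*\Phi_\beta(\xi)\cdot v^*b .
\end{equation}

The bottom arrow is bijective, so there is a unique $\eps'\in K^0(Y_\beta)$ with
\begin{equation}\label{eq:eps}
(-u)^*b=q^*\eps'\cdot v^*b .
\end{equation}
The map $p$ is homotopic to $\bar Fq$ through the maps $\bar F(z)+rv$, $0\le r\le1$. Substituting both facts in \eqref{eq:square} and cancelling the bottom arrow gives
\[
\eps'\cdot\bar F^*\Phi_\alpha(S\xi)=\Phi_\beta(\xi).
\]
Applying $F^*$ yields \eqref{eq:K} with $\eps=F^*\eps'$. By \eqref{eq:K}, multiplication by $\eps$ is bijective, so $\eps$ is invertible and has rank $k=\pm1$. Restricting \eqref{eq:eps} to a fibre of $q$ shows that this rank is the degree of $v\mapsto-u$.

Finally, take the Chern character of \eqref{eq:eps}, with values in rational \v Cech cohomology with compact supports. The class $o=\ch(b)$ generates $H^d_c(\R^d;\Q)$, and
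\[
q^*\ch(\eps')\cdot v^*o=(-u)^*o\in H^d_c(W;\Q).
\]
The map $a\mapsto q^*a\cdot v^*o$ is an isomorphism that raises degrees by $d$. Hence $\ch(\eps')$ lies in degree $0$, that is, $\ch(\eps')=k$. On a compact space the kernel of $\ch$ is the torsion subgroup, so $\eps'-k$ and $\eps-k$ are torsion.
\end{proof}

\subsection{Step 2: Comparison of traces}
A finite $\alpha$-invariant measure $\mu$ lifts along the covering $p$ to a $G$-invariant Radon measure $m$ on $\Omega$, which descends along $q$ to a finite $\beta$-invariant measure $\nu$. This can be reversed, and each step is weak-$*$ continuous. So $\mu\mapsto\nu$ is a linear homeomorphism between the cones of positive invariant measures.

\begin{prop}\label{prop:T}
We have $\tau_\mu\circ S=\tau_\nu$ on $K_0(A_\beta)$, and $F_*\mu=k\nu$.
\end{prop}

\begin{proof}
Let $\Tr_m$ be the densely defined lower semicontinuous trace on $D$ that integrates the coefficient of $U_{(0,0)}$ against $m$. By \eqref{eq:j},
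\[
\Tr_m\bigl(j_\alpha(fU_n)\bigr)=\delta_{n,0}\int_\Omega\chi^2\,(f\circ p)\,dm=\tau_\mu(fU_n).
\]
Thus $\Tr_m\circ j_\alpha=\tau_\mu$, and likewise $\Tr_m\circ j_\beta=\tau_\nu$. The first claim follows, because $\Tr_m$ induces a homomorphism $K_0(D)\to\R$.

For the second, give $W$ the measure that is locally $m\times ds\times dt$ in \eqref{eq:susp}. Since $u$ differs from $t$ by a function of $(\omega,s)$, this measure is $\tilde\mu\times du$. Symmetrically, it is $\tilde\nu\times dv$. Take $g\in C(Y_\beta)$ and $\phi\in C_c^\infty(\R^d)$ with $\int\phi=1$, and integrate the compactly supported function
\[
g(z)\,\phi(u)\det dF(y)
\]
over $W$ in both ways. By \eqref{eq:uv}, the derivative of $v\mapsto-u$ on a fibre of $q$ is $dF(y)$. The integral formula for the degree then gives $\int\phi(u)\det dF(y)\,dv=k$ on each fibre. Therefore
\[
\int_{Y_\alpha}\int_{\R^d}g(F(y)+u)\,\phi(u)\det dF(y)\,du\,d\tilde\mu(y)=k\int_{Y_\beta}g\,d\tilde\nu .
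\]
Letting $\phi$ run through an approximate identity, we get \eqref{eq:push} with $k\nu$ in place of $\nu$.
\end{proof}

Propositions \ref{prop:K} and \ref{prop:T} together prove Theorem \ref{B}.

\section{Main results and applications}\label{sec:main}

\subsection{Noncommutative rigidity}
Here is the precise form of Theorem \ref{A}. The identities \eqref{eq:lift} say that $\theta$ and $F$ induce the same maps on $K$-theory and on Ruelle--Sullivan currents, and hence the same isomorphism of the geometric Elliott invariants of \cite{GPW}.

\begin{theo}\label{thm:lift}
Suppose that $\dim X<\infty$, and let $F\colon Y_\alpha\to Y_\beta$ be a basic leafwise homotopy equivalence. Then there is an isomorphism $\theta\colon A_\beta\to A_\alpha$ such that
\begin{equation}\label{eq:lift}
\Phi_\alpha\circ\theta_*=F^*\circ\Phi_\beta\quad\text{on }K_*(A_\beta),
\qquad\tau_\mu\circ\theta=\tau_{F_*\mu}
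\end{equation}
for every finite $\alpha$-invariant measure $\mu$. It induces an isomorphism
\[
\bigl(C(Y_\beta)\rtimes\R^d\bigr)\otimes\cK\cong\bigl(C(Y_\alpha)\rtimes\R^d\bigr)\otimes\cK
\]
of the stabilised foliation algebras.
\end{theo}

\begin{proof}
Put $\Theta=\Phi_\alpha^{-1}F^*\Phi_\beta$. As $F$ is basic, $\Theta[1]=[1]$ by Lemma \ref{lem:unit}. By Proposition \ref{prop:K}, the map $\Theta-kS$ takes values in the torsion subgroup, on which traces vanish. Proposition \ref{prop:T} then gives
\[
\tau_\mu\circ\Theta=k\,\tau_\nu\qquad\text{on }K_0(A_\beta).
\]
Evaluating at $[1]$, we find $\mu(X)=k\,\nu(X)$. Both measures are positive, so $k=1$ and $\nu(X)=\mu(X)$. Thus $F_*\mu=\nu$, and $\tau_\mu\mapsto\tau_\nu$ is an affine homeomorphism $T(A_\alpha)\to T(A_\beta)$ compatible with $\Theta$. Theorem \ref{thm:class} provides $\theta$.

Green's Morita equivalence between $C(Y_\alpha)\rtimes\R^d$ and $A_\alpha$ \cite{Rie82} is implemented by a stable isomorphism \cite{BGR}, and the same holds for $\beta$. These turn $\theta\otimes\mathrm{id}_\cK$ into the last isomorphism of the statement.
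\end{proof}

\subsection{Rigidity without classification}
The rest of the paper is not needed for Theorem \ref{A}. We now use the theorem of Li and Niu \cite{LN} that $C(X)\rtimes\Z^d$ has stable rank one for every free minimal action, whatever the dimension of $X$.

\begin{proof}[Proof of Corollary \ref{C}]
The proof that $k=1$ in Theorem \ref{thm:lift} did not use the dimension of $X$. So $\eps-1$ is torsion and $F_*\mu=\nu$.

Suppose that $S[1]=[1]$. The algebra $D$ is stably isomorphic to $A_\alpha$, so it has stable rank one and hence cancellation of projections \cite{Rie83}. There is then $w\in D$ with $w^*w=j_\beta(1)$ and $ww^*=j_\alpha(1)$. The formula
\[
\theta(a)=j_\alpha^{-1}\bigl(w\,j_\beta(a)\,w^*\bigr)
\]
defines an isomorphism $A_\beta\to A_\alpha$. It satisfies $\theta_*=S$ and $\tau_\mu\circ\theta=\Tr_m\circ j_\beta=\tau_\nu$. By \eqref{eq:K} and Lemma \ref{lem:unit}, the condition $S[1]=[1]$ is equivalent to $\eps\cdot b_\alpha=b_\alpha$. It therefore suffices to prove this equality in case (2), and to prove $\eps=1$ in case (1).

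If $K^0(X)$ is torsion-free, the pull-back of $\eps$ to $X\times[0,1]^d$ equals $1$. Hence $\eps\cdot\iota_{\alpha*}b_0=\iota_{\alpha*}b_0$. If $K^0(Y_\alpha)$ is torsion-free, then $\eps=1$ at once.

Suppose finally that $\alpha$ is uniquely ergodic. The averages of $dF(y+r)$ over $r\in[0,R]^d$ converge uniformly to a constant matrix $M$ as $R\to\infty$. The cocycle identity gives
\[
|c(y+r,s)-c(y,s)|\le2|r|\sup\|dF\|.
\]
Averaging over $r$, we conclude that $c(y,s)=Ms+o(|s|)$ uniformly in $y$. We also have
\[
\bar c(F(y),c(y,s))=s+h(y+s)-h(y),
\]
and $\bar c$ grows at most linearly, so $M$ is invertible. By \eqref{eq:uv}, the linear homotopy from $-u$ to $Mv$ is proper. Then \eqref{eq:eps} shows that $\eps$ is an integer, so $\eps=k=1$.
\end{proof}

\begin{rema}\label{rem:twist}
Proposition \ref{prop:K} uses minimality only through the connectedness of the mapping tori, and in that generality $\eps$ need not be $\pm1$. Choose a linear form $\ell$ on $\R^6$ that takes no integer value on $\Z^6\smallsetminus\{0\}$. Let $\R^3$ act on $Y=SO(3)\times\T^3\times\T^3\times\T$ by
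\[
(g,a,a',\zeta)+s=(g,\;a+s,\;a'+gs,\;\zeta+\ell(s,gs)).
\]
This is the mapping torus of a free $\Z^3$-action on $\{a=0\}$. The reparametrised action, with $g^{-1}s$ in place of $s$, is the mapping torus of a free action on $\{a'=0\}$. For the identity map of $Y$ we get $-u=gv$. So $\eps$ is the nontrivial complex line bundle associated with the double cover of $SO(3)$.

We do not know whether minimality forces $\eps=\pm1$. This is the only reason why Theorem \ref{thm:class} appears in the proof of Theorem \ref{A}.
\end{rema}

\end{document}
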